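\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hor}{\mathcal{H}}
\numberwithin{equation}{section}

\title{Inflating $p$-branes are spherical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify vacuum branes with a de Sitter worldvolume and codimension at least three, assuming no symmetry of the transverse space. The far field is required to approach the Ricci-flat double cone at some power rate, however slow. The interior may have any topology and any number of regular horizons. Using a divergence identity and the positive mass theorem, we show that there are exactly two solutions up to scale: Gregory's inflating black brane and a horizonless bubble. Both are spherically symmetric. The result holds for $p\ge2$ in every spacetime dimension $D\ge10$, apart from $(p,D)=(6,10)$, and for $p=1$ when $D\ge30$. It thus covers all but finitely many pairs $(p,D)$, including the three-brane in ten and eleven dimensions.
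\end{abstract}

\noindent{\bf Keywords:} $p$-branes, black hole uniqueness, quasi-Einstein metrics.

\section{Introduction}

An accelerating universe is hard to obtain from gravity in higher dimensions. When the extra dimensions are compact there are well-known obstructions \cite{MN}, which persist for thin branes of positive tension and higher codimension \cite{NP}. Extra dimensions of infinite volume escape these arguments, and have been proposed as a way to dilute the cosmological constant \cite{DGS}. It is therefore of interest to know all the regular vacuum geometries with a de Sitter worldvolume and a non-compact transverse space.

Gregory \cite{G} studied this question for a $p$-brane of codimension $n+1\ge3$, in $D=p+n+2$ dimensions. She took the transverse space to be spherically symmetric, which reduces the Einstein equations to a flow in the plane, and found that exactly one trajectory has a regular horizon. Its far field is the double cone
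\begin{equation}\label{cone}
ds^2=\frac{p}{p+n}\,\rho^2\left[dt^2-\cosh^2t\,d\Omega_p^2\right]-d\rho^2-\frac{n-1}{p+n}\,\rho^2d\Omega_n^2 .
\end{equation}
We call this solution the \emph{black brane}. Its Euclidean section is B\"ohm's Ricci-flat metric on $\mathbb R^{p+2}\times S^n$ \cite{Bohm} (see also \cite{GHP}). B\"ohm's metric on $S^{p+1}\times\mathbb R^{n+1}$ gives a second solution with the same far field, in which the transverse sphere shrinks smoothly to a point and there is no horizon. We call it the \emph{bubble}. The same two smoothings of the cone model the merger of black holes with black strings \cite{Kol,ES}.

The uniqueness found in \cite{G} is uniqueness within the spherical ansatz. It leaves open the existence of distorted horizons, of horizons of other topology, and of several branes held apart by the expansion. In codimension two this issue does not arise: the Hessian of the warp factor is pure trace, and a transverse Killing vector follows as in Birkhoff's theorem. In higher codimension one needs an analogue of Israel's theorem \cite{Israel}. The usual proofs of that theorem \cite{Rob,BM,GIS} rely on a scalar-flat, asymptotically flat slice with a harmonic lapse, and on an explicit comparison solution. None of these is available here.

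In the geometric literature the transverse space is called a steady quasi-Einstein manifold \cite{CSW,HPW}. The rigidity results we know for this class impose a curvature condition throughout the manifold. Examples are local conformal flatness or harmonic Weyl tensor \cite{CMMR,HPW,CLS}, Bach flatness with positive Ricci curvature \cite{RR}, and other vanishing conditions on the Weyl tensor \cite{BMN}. Here we use the boundary conditions alone. We prove that the black brane and the bubble are the only regular solutions asymptotic to (\ref{cone}) whenever
\begin{equation}\label{range}
p\ge2,\quad D\ge10,\quad (p,D)\ne(6,10);\qquad\text{or}\qquad p=1,\quad D\ge30 .
\end{equation}

The method draws on several earlier ideas. Divergence identities for black hole uniqueness are due to Robinson \cite{Rob}. Brendle \cite{Bre} adapted them to three-dimensional steady Ricci solitons, using a vector field that measures the deviation from a model known only through an ordinary differential equation. Conformal comparison with a reference solution, followed by the positive mass theorem, comes from \cite{BM,LM}. The new ingredient is an identity, (\ref{identity}) below, which is sharp on both symmetric solutions at every scale simultaneously, and whose boundary term involves only the intrinsic curvature of the horizon.

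We begin with the field equations and the precise statement. We then return to the phase plane, where one quantitative estimate is needed, and derive the identity. Finally we analyse the far field, complete the proof, and discuss the cases left open.

\section{Gravitational Equations}

Let $p\ge1$ and $n\ge2$. We use the abbreviations
\begin{equation}
m=p+1,\quad \ell=n-1,\quad k=p+n=D-2,\quad q=\frac k2,\quad
\alpha=\sqrt{\frac pk},\quad \beta=\sqrt{\frac\ell k},\quad \nu=\sqrt{k\ell}.
\end{equation}
Note that $k=m+\ell$ and $\ell<\nu<k$. Consider the metric
\begin{equation}
ds^2=A^2\left[dt^2-\cosh^2t\,d\Omega_p^2\right]-g ,
\end{equation}
where $g$ is a Riemannian metric and $A$ a function on a connected $(n+1)$-manifold $\Sigma$. With $u=|\nabla A|$, the vacuum equations are
\begin{equation}\label{field}
A\,\Ric=m\nabla^2A,\qquad A\,\Delta A=p\,(1-u^2).
\end{equation}
We call a smooth solution an \emph{isolated inflating brane} if it has the following two properties.
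\begin{enumerate}
\item[(a)] $A>0$ in the interior, and $A=0$ on the horizon $\Hor=\partial\Sigma$, which may be empty or disconnected. The horizon is regular: $g$ extends smoothly to the double of $\Sigma$, $A$ extends as a smooth odd function, and $u=1$ on $\Hor$. This is the condition that the Euclidean section be smooth.
\item[(b)] Outside a compact set containing $\Hor$, $\Sigma$ is $(\rho_0,\infty)\times S^n$. For some $\epsilon>0$, both $g-(d\rho^2+\beta^2\rho^2d\Omega_n^2)$ and $A/\rho-\alpha$ have $j$-th derivatives of size $O(\rho^{-\epsilon-j})$ in the cone metric, for all $j\ge0$.
\end{enumerate}

\begin{theorem}
Suppose that $(p,D)$ satisfies (\ref{range}). Then every isolated inflating brane is the black brane or the bubble, up to isometry and the rescaling $(g,A)\to(L^2g,LA)$.
\end{theorem}

The deep result we shall quote is the positive mass theorem. It states that a complete manifold of dimension $d\ge3$, asymptotically flat of order greater than $(d-2)/2$, with non-negative integrable scalar curvature, has non-negative ADM mass. See \cite{SY79} for low dimensions, \cite{Wit} for spin manifolds, and \cite{SY22,BW} for the general case. We also use the real analyticity of solutions of (\ref{field}) in the interior \cite{HPW}, and the existence of the two symmetric solutions \cite{Bohm,EW}.

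The following facts are standard (compare \cite{CSW,HPW}).

\begin{lemma}\label{basic}
The function $f=(1-u^2)/A^2$ is smooth and positive on $\Sigma$. The scalar curvatures of $\Sigma$ and $\Hor$ are $R=mpf$ and $R_\Hor=m(m+1)f$. The sets $\{u=0\}$ and $\{u=\alpha\}$ have measure zero.
\end{lemma}

\begin{proof}
Smoothness follows from (a), and $R=mpf$ is the trace of (\ref{field}). Bochner's formula for $u^2$ gives
\begin{equation}
\Delta f+\frac{m+2}{A}\nabla A\cdot\nabla f=-\frac{2}{m^2}|\Ric|^2-2pf^2\le0 .
\end{equation}
The operator on the left is the Laplacian of the warped product $\Sigma\times_AS^{m+2}$, which is smooth and has no boundary. Since $f>0$ in the far region, the minimum principle gives $f>0$ everywhere.

The horizon is totally geodesic. At distance $\rho$ from it, $A=\rho-f\rho^3/6+\dots$, so the normal component of $\Ric$ is $-mf$. The Gauss equation gives $R_\Hor=R+2mf$.

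Finally, $u$ tends to $\alpha$ at infinity and equals $0$ or $1$ at the minimum of $A$. Hence $u^2$ is a non-constant analytic function, and its level sets have measure zero.
\end{proof}

\section{The symmetric solutions}

In this section $g=d\rho^2+C(\rho)^2d\Omega_n^2$ and $A=A(\rho)$, and a prime denotes $d/d\rho$. For the black brane, $A$ is odd, $C$ is even and $A'(0)=1$. For the bubble, $C$ is odd, $A$ is even and $C'(0)=1$. Put
\begin{equation}
x=\frac{A'}A,\qquad y=\frac{C'}C,\qquad z=\frac1C,\qquad
S=\frac p{u^2},\qquad \Pi=-\frac{AA''}{u^2},\qquad V=\frac yx .
\end{equation}
The second equation of (\ref{field}) says that $nV=S+\Pi-p$. The constraint is
\begin{equation}\label{constraint}
n\ell z^2=mp\,x^2+2mn\,xy+n\ell\,y^2-\frac{mp}{A^2}.
\end{equation}
Let a dot denote the derivative with respect to $s=\ln A$. The radial equation $mA''/A+nC''/C=0$ gives the planar system
\begin{equation}\label{plane}
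\dot S=2S\Pi,\qquad \dot\Pi=(\Pi+1-S)\Pi+nV(1-V).
\end{equation}
The cone is the critical point $(S,\Pi)=(k,0)$. The black brane is the unique trajectory leaving the saddle $(p,0)$ into $S>p$, and the bubble comes in from $S=\infty$.

To resolve the approach to the cone, set
\begin{equation}
\tau=\frac{k-S}{n},\qquad \omega=\frac{\tau}{1-\tau},\qquad \lambda=\frac{k-S}{\Pi},\qquad M=k+m\omega .
\end{equation}
Then $V=1-\tau+\tau/\lambda$, and (\ref{plane}) becomes
\begin{equation}\label{lam}
\dot\omega=-\frac{2\omega(k+p\omega)}{\lambda},\qquad
\dot\lambda=-\lambda^2+k\lambda-2k+\tau(\lambda-1)(\lambda-n-1).
\end{equation}
The black brane starts at $\omega=+\infty$ and the bubble at $\omega=-1$. Their convergence to the cone is known \cite{Bohm}. What we need in addition is the inequality (\ref{key}).

\begin{lemma}\label{ode}
Assume (\ref{range}). Then $u$ decreases from $1$ to $\alpha$ along the black brane and increases from $0$ to $\alpha$ along the bubble, with $u'\neq0$ for $\rho>0$. On both solutions $\lambda$ is positive, is bounded as $s\to\infty$, and has $\liminf_{s\to\infty}\lambda\ge\min(q,\nu)$. Moreover
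\begin{equation}\label{key}
W:=4\lambda^2+8\lambda\omega+\frac{4\ell\omega^2}{M}>\ell M .
\end{equation}
\end{lemma}

\begin{proof}
While $\lambda$ is bounded below by a positive constant, $\omega$ moves monotonically towards zero and does not reach it at finite $s$. Starting from any $\rho>0$, the quantity $1-\tau$ therefore stays in a compact subset of $(0,\infty)$. Since $\dot\lambda=-(1-\tau)\lambda^2+O(\lambda)$, it follows that $\lambda$ stays bounded above, and hence $\omega\to0$. So it suffices to find lower barriers for $\lambda$ that imply (\ref{key}). Throughout, $q\ge4$.

\medskip\noindent\emph{The black brane.}
Put $\chi=p\omega>0$ and $b=\lambda-\chi$. From (\ref{lam}),
\begin{equation}\label{bdot}
\dot b=m(k+1)-(m+3)b+\frac{p(b-m)(k+1-b)}{\chi+p}-\frac{2b(k-b)}{\chi+b}.
\end{equation}
Near the horizon $\Pi=f(0)\rho^2+O(\rho^4)$ and $S-p=pf(0)\rho^2+O(\rho^4)$. Thus $b=(k-S)[1/\Pi-p/(S-p)]$ is smooth in $\rho$, and $\dot b\to0$ as $\rho\to0$. By (\ref{bdot}) its initial value is
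\[
b_0=\frac{m(k+1)}{m+3}.
\]

Suppose first that $m\ge3$, so that $b_0>q$. On the line $b=q$,
\begin{equation}
(\chi+p)(\chi+q)\,\dot b=[(m-3)q+m]\chi^2+q[2(m-3)q-m+2]\chi+pq^2(q-4).
\end{equation}
For $m\ge4$ the first two coefficients are positive and the last is non-negative. For $m=3$ the right side is $3\chi^2-q\chi+2q^2(q-4)$, whose discriminant is negative when $q\ge9/2$. In these cases $b$ remains above $q$. The remaining case $(m,n)=(3,6)$ is integrable \cite{GIM,DW}. Substitution in (\ref{plane}) shows that its trajectory is $\Pi=2(2u-1)(1-u)/u^2$ with $\frac12<u<1$, so that $b=3(1+2u)/(1+u)>4=q$. Hence for every $m\ge3$ we have $2\lambda>k+2p\omega\ge M$, and so $W>M^2>\ell M$.

Now let $m=2$ and $k\ge28$, so that $b_0>(k+4)/3\ge32/3$. On the line $b=(k+4)/3$,
\begin{equation}
(\chi+1)(\chi+b)\,\dot b=(b-6)\chi^2-b(b+4)\chi+2b(b-1)(b-4).
\end{equation}
The discriminant is negative if the ratio $8(b-1)(b-4)(b-6)/[b(b+4)^2]$ exceeds $1$. This ratio increases for $b>6$ and equals $64960/61952$ at $b=32/3$. Thus $\lambda>(k+4)/3+\omega$, which gives $\lambda>q$ while $\omega\ge(q-4)/3$. For smaller $\omega$ we have $\dot\lambda=q[q-4-\tau(q-1)]>0$ on the line $\lambda=q$. So $\lambda>q$ throughout, and $W>k^2+4k\omega>\ell M$.

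\medskip\noindent\emph{The bubble.}
Put $e=-\omega\in(0,1)$, so that $M=k(1-e)+\ell e$, and put $\kappa=k\ell-(n+1)^2$. At the centre $AA''=p/(n+1)$, and $\lambda$ and $e$ are smooth functions of $\rho^2$. Using (\ref{lam}) to fix the first correction,
\begin{equation}\label{centre}
\lambda=n+1+\frac{(n+1)\kappa}{n(n+3)}(1-e)+O\big((1-e)^2\big).
\end{equation}

For $\kappa\ge0$ we claim that $\lambda\ge\lambda_*$, where $\lambda_*^2=k\ell(1-e)+(n+1)^2e$. If $\kappa>0$ this holds strictly near the centre, because $2(n+1)^2>n(n+3)$. Wherever $\lambda=\lambda_*$, (\ref{lam}) gives
\begin{equation}
\dot\lambda-\dot\lambda_*=\kappa\left[\frac{k(1-e)+(n+2)e}{\lambda+n+1}-e\,\frac{k(1-e)+ne}{\lambda^2}\right]>0,
\end{equation}
since $\lambda^2\ge2\lambda\ge\lambda+n+1$. If $\kappa=0$, then $\dot\lambda=[\tau(\lambda-1)+O(1)](\lambda-n-1)$, and $\tau\to-\infty$ at the centre. So $|\lambda-n-1|$ cannot grow from zero, and $\lambda\equiv n+1=\lambda_*$. This proves the claim. It gives $\lambda\ge3$ and $\lambda^2>\ell M$, whence $W>4\lambda(\lambda-2)\ge\frac43\lambda^2>\ell M$.

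For $\kappa<0$ we have $n\ge3$, because $n=2$ would force the excluded case $(p,D)=(6,10)$. Then $k<(n+1)^2/(n-1)\le2(n+1)$, so $\lambda$ starts above $q$. On the line $\lambda=q$ we have $\dot\lambda=q(q-4)+\tau(q-1)(q-n-1)>0$, as $\tau<0$. Hence $\lambda>q$ and $2\lambda-2e>k-2e\ge M$. Since $M>\ell\ge2$,
\[
W-\ell M=(2\lambda-2e)^2-4e^2+\frac{4\ell e^2}M-\ell M>(M-\ell)\left(M-\frac{4e^2}M\right)>0 .\qedhere
\]
\end{proof}

The two trajectories and the cone together form a graph $\Pi=\Pi_0(S)$ over $S>p$. It is smooth for $S\ne k$. It is Lipschitz at $S=k$, because (\ref{plane}) gives
\begin{equation}\label{slope}
2S\,\frac{d\Pi_0}{dS}=\Pi_0+1-S+V(\lambda-1)=\lambda-k+o(1)\qquad(S\to k).
\end{equation}

We shall use (\ref{key}) through the scale-invariant quantity
\begin{equation}
Z=\frac{mx+\ell y}{\ell z},
\end{equation}
which is the derivative $\partial z/\partial y$ computed from (\ref{constraint}). The constraint and the field equations give
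\begin{equation}\label{Z}
\ell^2z^2(Z^2-1)=\frac{mx^2}{n}(k+\ell S),\qquad Z'=\frac{mx^2(S-k)}{n\ell z}.
\end{equation}
Since $Z$ is initially positive, $Z>1$ for $\rho>0$ on both solutions. Regard $Z$ as a function of $u$, with derivative $Z_u$. We have $u'=-\Pi xu$, $k+\ell S=n(1-\tau)M$ and $mx+\ell y=x(1-\tau)(M+\ell\omega/\lambda)$. Therefore
\[
uZ_u=\frac{mx\lambda}{n\ell z},\qquad
\frac{\ell}{2n}(Z^2-1)=\frac{mx^2(1-\tau)M}{2n\ell z^2},\qquad
z^2=\frac{x^2(1-\tau)^2MW}{4\ell\lambda^2}.
\]
Combining these with (\ref{key}), we obtain for $0<u<1$, $u\ne\alpha$,
\begin{equation}\label{Lambda}
\Lambda:=\frac1{nu^2}\left[uZ_u-\frac{\ell}{2n}(Z^2-1)\right]
=\frac{Z_u}{nu}\left(1-\sqrt{\frac{\ell M}{W}}\right)>0 .
\end{equation}

\section{A divergence identity}

From now on $(\Sigma,g,A)$ is an arbitrary isolated inflating brane, and (\ref{range}) holds. At an interior point $A>0$ and $0\le u<1$, by Lemma \ref{basic}. By Lemma \ref{ode}, these two values are attained at exactly one radius of exactly one rescaled black brane, rescaled bubble, or cone. We call this the \emph{reference solution} at the point. In this section $x$, $y$, $z$, $Z$ and $P=A''$ denote reference values. They are functions of $(A,u)$, and a subscript $u$ is a derivative at fixed $A$.

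Where $u>0$, let $N=\nabla A/u$ and define
\begin{equation}\label{J}
F=z-y,\qquad B=\frac{Z-1}{nu},\qquad \xi=\nabla u-PN,\qquad J=FN-B\xi .
\end{equation}
On a symmetric solution $\xi=0$ and $J=\nabla\ln(r/C)$, where $\ln r=\int d\rho/C$. The factor $(r/C)^2$ is the one that makes $g$ flat. Write $\xi_N$ and $\xi_T$ for the normal and tangential parts of $\xi$. Let $T$ be the trace-free part of the restriction of $\nabla^2A$ to a level set of $A$.

\begin{lemma}\label{id}
In the interior, wherever $u\ne0,\alpha$,
\begin{equation}\label{identity}
E:=R-2n\dv J-n\ell|J|^2=2n\left[\frac Bu|T|^2+\frac{\ell B}{nu}|\xi_T|^2+\Lambda|\xi|^2\right]\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be the mean curvature of the level set, and $u_N=P+\xi_N$ the normal derivative of $u$. The Laplacian $\Delta A=uH+u_N$ depends only on $(A,u)$, so
\begin{equation}\label{H}
H=ny-\frac{\xi_N}u .
\end{equation}
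We have $|\nabla^2A|^2=u_N^2+2|\xi_T|^2+u^2H^2/n+|T|^2$. Bochner's formula and (\ref{field}) then give
\begin{equation}\label{boch}
\Delta u=\frac{|\xi_T|^2+|T|^2}{u}+\frac{uH^2}{n}-(m-2)\,x\,u_N-\frac{pu(1-u^2)}{A^2}.
\end{equation}
Substitute (\ref{H}) and (\ref{boch}) into
\[
\dv J=FH+N(F)-B\,[\Delta u-PH-N(P)]-B_u\,(P\xi_N+|\xi|^2).
\]
This expresses $E$ as a polynomial of degree two in $(\xi,T)$, with coefficients depending only on $(A,u)$.

The constant term is the value of $E$ on the reference solution. There $E$ is a multiple of the scalar curvature of the flat metric $(r/C)^2g$, so it vanishes.

The only linear term is $-2n\,\Gamma\,\xi_N$, where
\[
\Gamma=F_u-\frac Fu-B_uP+B\left[2y+(m-2)x+P_u-\frac Pu\right]-\ell FB .
\]
Differentiating $nuy=p(1-u^2)/A-P$ and (\ref{constraint}) gives
\[
nu\,y_u=-(2px+P_u+ny),\qquad z_u=Zy_u+\frac{mx(px+ny)}{n\ell zu}.
\]
Also $nuB_uP=Z'-(Z-1)P/u$. Hence
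\begin{align*}
nu\,\Gamma&=-(Z-1)(mx-y+\ell z)-n(z-y)+\frac{mx(px+ny)}{\ell z}-Z'\\
&=-\ell z(Z^2-1)+\frac{mSx^2}{\ell z}-Z'=0 .
\end{align*}
The second equality uses $mx-y=\ell zZ-ny$ and (\ref{constraint}), and the third uses (\ref{Z}).

The quadratic terms of $E/2n$ are
\[
\frac Bu\left(|T|^2+|\xi_T|^2\right)+\frac{B}{nu}\,\xi_N^2+\left(B_u-\frac\ell2B^2\right)|\xi|^2 .
\]
Since $B_u+B/(nu)-\ell B^2/2=\Lambda$, this is (\ref{identity}).
\end{proof}

To integrate the identity we need to know how $J$ behaves at the excluded points.

\begin{lemma}\label{reg}
$J$ extends to a locally Lipschitz vector field on all of $\Sigma$. On the horizon $J=N/L$, where $N$ points into $\Sigma$ and the function $L>0$ is given by $R_\Hor=n\ell/L^2$.
\end{lemma}

\begin{proof}
Near $u=\alpha$ the reference values are smooth functions of $A$, $u$ and $\Pi_0(S)$, so $J$ is Lipschitz by (\ref{slope}).

Near $u=0$ the reference solution is a bubble. Along it $u$, $F$ and $B$ are smooth and odd in $\rho$, $P$ is even, and $u'(0)>0$. Hence both coefficients in
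\[
J=\frac{F+BP}{u}\,\nabla A-\frac{B}{2u}\,\nabla u^2
\]
are smooth functions of $(A,u^2)$.

Near the horizon, let $A_1(\varrho)$ be the warp factor of the black brane with $C(0)=1$. The reference radius $\varrho$ and scale $L$ are determined by $u=A_1'(\varrho)$ and $A=LA_1(\varrho)$. Now $(1-A_1'^2)^{1/2}$ extends to a smooth odd function of $\varrho$ with non-zero derivative at $0$, and it equals $A\sqrt f$. Since $f>0$, both $\varrho$ and $L$ are smooth up to $\Hor$, and $L>0$. Differentiating the two defining relations gives
\[
\xi=-\frac{A_1A_1''}{Lu}\nabla L .
\]
This has a double zero at $\varrho=0$, while $B$ has a simple pole. So $J$ is smooth up to $\Hor$ and equals $N/L$ there. Finally, $f$ agrees with its reference value. Lemma \ref{basic} then shows that $R_\Hor$ is the scalar curvature of the reference horizon, which is $n\ell/L^2$.
\end{proof}

\section{Inflating branes and their uniqueness}

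We first show that the far field is much closer to spherical symmetry than (b) requires. Write $O_\delta$ for a tensor on the cylinder $\{s>s_0\}\times S^n$ which is $O(e^{-\delta s})$ together with all its derivatives. Following the gradient lines of $s=\ln A$ in the far region, we can write
\begin{equation}
\bar g=\frac{\alpha^2}{A^2}\,g=\frac{ds^2}{(1+v)^2}+\gamma_s,\qquad 1+v=\frac u\alpha .
\end{equation}
By (b), $v=O_\epsilon$ and $\gamma_s=\gamma_\infty+O_\epsilon$, where $\gamma_\infty$ is a round metric of radius $\beta$. We may assume $\epsilon\le k$.

\begin{lemma}\label{far}
There are functions $c(s)$ and $v_0(s)$ such that $\gamma_s=c(s)^2\gamma_\infty+O_k$ and $v=v_0(s)+O_k$.
\end{lemma}

\begin{proof}
Suppose the statement holds with $O_\delta$ in place of $O_k$, where $\epsilon\le\delta\le k$. This is so for $\delta=\epsilon$. We improve $\delta$ to $\delta'=\min(\delta+\epsilon,k)$, and finitely many steps then suffice.

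In terms of $\bar g$, the equations (\ref{field}) are
\[
\overline{\Ric}=k\,(\bar\nabla^2s-ds\otimes ds+\bar g),\qquad \bar\Delta s=k\,(1-|\bar\nabla s|^2).
\]
Expand them about the cylinder $ds^2+\gamma_\infty$. Write $\approx$ for equality up to the sum of an $O(n+1)$-invariant tensor and a term $O_{\delta+\epsilon}$. The nonlinear terms are invariant when evaluated on $(c^2\gamma_\infty,v_0)$, and their true values differ from this by $O_\epsilon O_\delta$. So they can be dropped from any relation $\approx$.

In this proof $K\approx\frac12\dot\gamma$ is the second fundamental form of the level sets in $\bar g$. Its trace $h$, its trace-free part $K^\circ$ and all spatial operators refer to $\gamma_\infty$. The equation for $s$ and the normal, mixed and tangential Ricci equations give
\begin{align}
h&\approx-\dot v-2kv, &\ddot v+k\dot v+2kv+\Delta v&\approx0,\label{lin1}\\
\dv K-dh&\approx k\,dv, &\Ric(\gamma)-k\gamma&\approx\dot K+kK-\nabla^2v.\label{lin2}
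\end{align}
Let $\Delta_L$ be the Lichnerowicz operator, with leading term $\nabla^*\nabla$. The variation formula for the Ricci tensor, with the first equations of (\ref{lin1}) and (\ref{lin2}), yields
\[
\partial_s\Ric(\gamma)\approx\Delta_LK+\nabla^2(h+2kv)\approx\Delta_LK-\nabla^2\dot v .
\]
Differentiating the last equation of (\ref{lin2}) therefore gives $\ddot K+k\dot K\approx(\Delta_L-2k)K$. On trace-free tensors on this sphere, $\Delta_L-2k=\nabla^*\nabla+2k/\ell$. Hence
\[
\left(\partial_s^2+k\partial_s-\nabla^*\nabla-\frac{2k}\ell\right)K^\circ=O_{\delta+\epsilon}.
\]
Since $0<\delta'\le k$, the function $e^{-\delta's}$ is a strict supersolution of the corresponding scalar operator. The maximum principle for $|K^\circ|$ and interior elliptic estimates give $K^\circ=O_{\delta'}$.

Let $w$ be $v$ minus its mean over the sphere. The first equation of (\ref{lin2}) now reads $d(\ell h/n+kv)=O_{\delta'}$, so that
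\[
\dot w+\frac{k(n-2)}{\ell}\,w=O_{\delta'}.
\]
If $n=2$, integration from infinity gives $w=O_{\delta'}$. If $n\ge3$, we eliminate $\dot w$ and $\ddot w$ from (\ref{lin1}) to get
\[
\left(\Delta+2k-\frac{k^2(n-2)}{\ell^2}\right)w=O_{\delta'}.
\]
The constant here is less than $nk/\ell$, the first non-zero eigenvalue of $-\Delta$. So again $w=O_{\delta'}$. It follows that $\dot\gamma$ is invariant up to $O_{\delta'}$, and integration from infinity completes the step.
\end{proof}

Thus in the far region $g$ equals a symmetric metric $g_0=d\rho^2+C^2d\Omega_n^2$, with $A=A(\rho)$, up to a relative error $O_k$. The pair $(g_0,A)$ satisfies the field equations to the same accuracy. We do not yet know that it follows either of the regular trajectories.

Define $\ln r=\int d\rho/C$ and $\sigma=\ln(r/C)$ using $g_0$. Extend $\sigma$ smoothly to $\Sigma$ so that it vanishes near $\Hor$. Regarding $J$ as a one-form, put
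\begin{equation}
\hat g=e^{2\sigma}g,\qquad Y=J-d\sigma .
\end{equation}

\begin{lemma}\label{mass}
The metric $\hat g$ is asymptotically flat of order $\nu$, with zero mass and integrable scalar curvature. Also $|Y|_{\hat g}=O(r^{-n-\epsilon'})$ for some $\epsilon'>0$.
\end{lemma}

\begin{proof}
We have $e^{2\sigma}g_0=dr^2+r^2d\Omega_n^2$, and $A$ is asymptotic to a constant times $r^\beta$. So an error $e^{-ks}$ is of order $r^{-\nu}$. A mass term would be of order $r^{-\ell}$, and $\nu>\ell$. This proves the first statement.

Let $(S,\Pi)$ be the variables of $g_0$, which tend to $(k,0)$, and let $\eta=\Pi-\Pi_0(S)$. At the cone, the right side of the second equation in (\ref{plane}) has $\Pi$-derivative $-k$. With (\ref{slope}) this gives, where $S\ne k$,
\[
\dot\eta=-\big(\lambda+o(1)\big)\eta+O(e^{-ks}),
\]
with $\lambda$ taking its reference value. At almost every point of the set $S=k$ we have $\dot S=0$, hence $\eta=0$ and $\dot\eta=0$. As $\eta$ is locally Lipschitz, Lemma \ref{ode} gives $\eta=O(e^{-\lambda_1s})$ for every $\lambda_1<\min(q,\nu)$. Since $q>\nu/2$, we may choose $2\lambda_1>\nu$.

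Let $y_0$ and $z_0$ belong to $g_0$, and let $y$, $z$, $Z$ be the reference values. Then $A(y_0-y)=O(\eta)+O(e^{-ks})$. By (\ref{J}), (\ref{H}) and Lemma \ref{far}, up to errors of norm $O(e^{-ks}/A)$,
\[
J=\big[z-y+(Z-1)(y_0-y)\big]d\rho,\qquad d\sigma=(z_0-y_0)\,d\rho .
\]
The difference is $[z+Z(y_0-y)-z_0]\,d\rho$. Because $Z=\partial z/\partial y$, this is a second-order Taylor remainder, up to the error in the constraint for $g_0$. Thus
\[
A|Y|_g=O(\eta^2)+O(e^{-ks})=O(e^{-\nu's})
\]
for some $\nu'>\nu$. Finally $|Y|_{\hat g}=(C/r)|Y|_g=O(r^{-1-\beta\nu'})$, and $\beta\nu'>\beta\nu=\ell$.
\end{proof}

We can now bring in the positive mass theorem. The inequality $E\ge0$ is used by completing a square, as in \cite{SY81}.

\begin{lemma}\label{zero}
$E=0$ almost everywhere.
\end{lemma}

\begin{proof}
Suppose not. We shall construct a complete scalar-flat manifold of negative mass. All norms and integrals on $\Sigma$ now refer to $\hat g$. For functions $\phi$ that are constant near infinity, put
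\[
Q(\phi)=\int\left(\frac{4n}\ell|\nabla\phi|^2+\hat R\phi^2\right),\qquad
\|\phi\|^2=\phi(\infty)^2+\int|\nabla\phi|^2 .
\]
By the Sobolev inequality, $\|\phi\|$ controls the $H^1$ norm on compact sets and the $L^2$ norm on $\Hor$.

The conformal transformation law gives $\hat R-2n\,\widehat{\dv}\,Y-n\ell|Y|^2=e^{-2\sigma}E$. Multiply by $\phi^2$ and integrate by parts, using Lemma \ref{reg}. There is no flux at infinity, by Lemma \ref{mass}. The result is
\begin{equation}\label{Q}
Q(\phi)=I(\phi)-2n\oint_\Hor\frac{\phi^2}L,\qquad
I(\phi)=\int_\Sigma\left(\frac{4n}\ell\Big|\nabla\phi-\frac\ell2Y\phi\Big|^2+e^{-2\sigma}E\phi^2\right).
\end{equation}

We claim that $I(\phi)\ge c_1\|\phi\|^2$ for some $c_1>0$. Otherwise there are $\phi_j$ of unit norm with $I(\phi_j)\to0$, converging weakly to some $\phi$ in the completion. The form $Y$ is bounded, square integrable and $o(1/r)$, so Rellich's theorem and Hardy's inequality give $Y\phi_j\to Y\phi$ in $L^2$. Hence $\nabla\phi_j$ converges strongly, $\|\phi\|=1$, $\nabla\phi=\frac\ell2Y\phi$ and $E\phi^2=0$. The gradient equation makes $\phi$ locally Lipschitz, and by Gronwall's inequality $\phi$ has no zeros. So $E=0$, contrary to assumption. This proves the claim.

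If $\Hor$ is non-empty, attach to it a product cylinder $\Hor\times[0,t_0]$. The scalar curvature of the cylinder is $R_\Hor=n\ell/L^2$. Minimising along each generator separately,
\begin{equation}\label{neck}
\int_0^{t_0}\left(\frac{4n}\ell(\partial_t\phi)^2+\frac{n\ell}{L^2}\phi^2\right)dt\ \ge\ \frac{2n}L\tanh\left(\frac{\ell t_0}{2L}\right)\phi^2\big|_{t=0}.
\end{equation}
For large $t_0$ this cancels the boundary term in (\ref{Q}), up to an error that is small compared with $c_1\|\phi\|^2$. The same is true if we use only a fraction of the cylinder's contribution, provided that fraction is close to one.

We close the other end of the cylinder with a compact cap of positive scalar curvature, made from a second copy of $(\Sigma,g)$. This copy has $R>0$ by Lemma \ref{basic}. Far out, we interpolate its metric to the exact cone. Positivity is preserved because the cone has scalar curvature $n\ell(\beta^{-2}-1)/\rho^2$, which dominates the errors. We then replace $\beta\rho$ by a concave radius function that closes off as a round sphere. This also preserves $R>0$, since $R=-2nC''/C+n\ell(1-C'^2)/C^2$.

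We now have a complete manifold without boundary and with one end. (If $\Hor$ is empty, it is just $(\Sigma,\hat g)$.) With $Q$ and $\|\cdot\|$ taken over the whole manifold,
\begin{equation}\label{coercive}
Q(\phi)\ge c_2\|\phi\|^2,\qquad c_2>0 .
\end{equation}
The joins are totally geodesic from both sides, so the metric is $C^{1,1}$. Mollifying near the joins changes the metric arbitrarily little in $C^1$, and the scalar curvature arbitrarily little in $L^j$ for each finite $j$. We may therefore take the metric to be smooth, with (\ref{coercive}) still valid.

Minimise $Q$ subject to $\phi(\infty)=1$. A minimiser exists by (\ref{coercive}), and may be taken non-negative. It solves $\frac{4n}\ell\Delta\phi=\hat R\phi$, so it is positive. Since $\hat R=O(r^{-\nu-2})$, it has the expansion $\phi=1+a r^{-\ell}+o(r^{-\ell})$, with corresponding derivative estimates. Integration by parts gives
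\[
0<Q(\phi)=-4n\,|S^n|\,a .
\]
The metric $\phi^{4/\ell}\hat g$ is complete, asymptotically flat and scalar-flat. As $\hat g$ has zero mass, the new mass is a positive multiple of $a<0$. This contradicts the positive mass theorem.
\end{proof}

\begin{proof}[Proof of the Theorem]
Since $B>0$ and $\Lambda>0$, Lemmas \ref{id} and \ref{zero} give $T=0$ and $\xi=0$ wherever $u\ne0,\alpha$. By Lemma \ref{basic} and continuity, this holds at every interior point with $u>0$.

The function $A$ is proper. Let $A_0$ be its largest critical value, or zero if it has no critical points. In the region $A>A_0$ the level sets are spheres. They are umbilic, and $u$ and $H$ are constant on each. The induced metrics therefore differ only by constant factors, and they are round because $\gamma_\infty$ is round. So this region is spherically symmetric, and $\xi=0$ says that $\Pi=\Pi_0(S)$. The equation $\dot S=2S\Pi_0(S)$ has unique solutions, since $\Pi_0$ is Lipschitz. The region is thus part of a single black brane, a single bubble, or the cone.

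If $A$ has no critical points, then its minimum is on a non-empty horizon, and the region is the whole interior of $\Sigma$. As $u\to1$ at the horizon, the solution is the black brane.

Otherwise take a critical point at level $A_0$. It is not a local maximum, because $\Delta A>0$, so it is a limit of points with $A>A_0$. Hence $u\to0$ as $A\downarrow A_0$, which happens only at the centre of a bubble. The spheres shrink to zero size, so the region $A>A_0$ has a single boundary point. Removing one point does not disconnect $\Sigma$. The region and this point therefore make up all of $\Sigma$, and the solution is the bubble.
\end{proof}

\section{Discussion}

In the dimensions (\ref{range}), the spherical symmetry assumed in \cite{G} follows from the field equations and the far field. If there is a horizon, it is a single round sphere, and its radius determines the solution. There are no multi-centre configurations, no horizons of other topology, and no smooth horizonless solutions besides the bubble.

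In Euclidean signature the theorem says that B\"ohm's two metrics are the only complete Ricci-flat warped products $\Sigma\times_AS^{p+1}$ asymptotic, in the sense of (b), to the cone over $S^{p+1}\times S^n$. This is a partial counterpart of the classification of minimal hypersurfaces asymptotic to Simons cones \cite{SS,Maz}. It is partial because we keep the symmetry of one sphere factor, which is the de Sitter symmetry of the brane.

We have not settled the $36$ pairs $(p,D)$ outside (\ref{range}). These are the fifteen with $D\le9$, the pair $(6,10)$, and the twenty with $p=1$ and $10\le D\le29$. For $D\le9$ the cone is a focus of the phase plane \cite{G}. Then $u$ oscillates about $\alpha$ and $(A,u)$ no longer selects a reference solution, so a different idea is needed. The restriction (\ref{range}) enters only through Lemma \ref{ode}, and better barriers may lower the bound $D\ge30$ for strings. They cannot remove it. For $(p,D)=(1,11)$ the black brane is explicitly $\lambda=(1+3u)/(1-u)$, so $W\to36$ at the cone while $\ell M\to63$, and (\ref{key}) fails. This is a failure of the method, and we know of no counterexample to uniqueness in any dimension.

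\end{document}
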